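\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\C{{\textnormal{C}}}
\def\LPA{{\mathcal{LPA}}}
\newcommand{\goesru}{\xrightarrow{ru}}

\begin{document}

\title[A short proof of the extension theorem]{A short proof of the extension theorem for relatively uniformly continuous semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the extension theorem of Kandi\'c and Kaplin for relatively uniformly continuous positive semigroups on vector lattices with property $(D)$. It consists of the Heine--Borel theorem and one inequality, applied twice. An example shows that property $(D)$ cannot be omitted. We also obtain their characterization of relatively uniformly continuous Koopman semigroups on $\C(\RR)$ from an explicit regulator, without the extension theorem and without any approximation result.
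\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A locally bounded semigroup of operators on a Banach space is strongly continuous as soon as a dense set of vectors has orbits which are continuous at zero \cite[Proposition I.5.3]{EN}. M.~Kandi\'c and M.~Kaplin \cite{KK} carried this principle over to vector lattices, with relative uniform convergence in place of norm convergence. Their extension theorem \cite[Theorem 5.7]{KK} holds on lattices with the so-called property $(D)$. They applied it to determine which Koopman semigroups on $\C(\RR)$ are relatively uniformly continuous \cite[Proposition 6.2]{KK}. The theory was continued by M.~Kaplin and M.~Kramar Fijav\v z \cite{KKF}, by J.~Gl\"uck and M.~Kaplin \cite{GK} on Banach lattices, and by E.~Emelyanov, N.~Erkur\c sun-\"Ozcan and S.~Gorokhova \cite{EEG} on ordered vector spaces.

The proof of the extension theorem in \cite{KK} depends on two preparatory results. The first bounds orbits by writing $t=n\delta+h$ and iterating $T(\delta)$ \cite[Proposition 3.6]{KK}. The second builds on the first and passes from time zero to arbitrary times, treating positive and negative parts and the two one-sided limits separately \cite[Proposition 3.7]{KK}. The paper \cite{GK} quotes both results, and \cite[Theorems 2.6 and 2.7]{EEG} generalizes them along the same lines. The version of the extension theorem in \cite[Theorem 3.7]{EEG} again relies on the iteration, and it absorbs the passage to arbitrary times into a modified definition of property $(D)$.

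Our aim is a proof which needs neither preparatory result. In the necessity part, compactness replaces the iteration. In the sufficiency part, local order boundedness is a hypothesis and need not be derived, and the inequality which makes property $(D)$ applicable also gives continuity at all times. The gain here is one of economy, since we invoke property $(D)$ in the same way as \cite{KK}. For Koopman semigroups we change the method. The proof in \cite{KK} uses the extension theorem, property $(D)$ of $\C(\RR)$, a density theorem of S.~Adeeb and V.~G.~Troitsky \cite{AT}, a continuity lemma for maximal functions, and a case analysis for piecewise affine functions. We replace all five by one formula for a regulator.

The extension theorem is proved in Section~\ref{sec:extension}. In Section~\ref{sec:D} we show that it fails without property $(D)$, and Section~\ref{sec:koopman} deals with Koopman semigroups. No result from the papers above is used in our proofs. Statement numbers refer to the arXiv versions of these papers.

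We now fix the terminology. The letter $X$ denotes an Archimedean vector lattice, and $\RR_+=[0,\infty)$. A net $(x_\alpha)$ in $X$ \emph{converges relatively uniformly} to $x$ with \emph{regulator} $u\in X_+$ if, for every $\varepsilon>0$, the inequality $|x_\alpha-x|\leq\varepsilon u$ holds for all sufficiently large $\alpha$. The notation $x_\alpha\goesru x$ means that such a regulator exists. A subset of $X$ is \emph{ru-dense} if every vector in $X$ is the relative uniform limit of a sequence from this subset.

A \emph{positive semigroup} on $X$ is a family $(T(t))_{t\geq0}$ of positive linear operators with $T(0)=I$ and $T(s+t)=T(s)T(t)$ for all $s,t\geq0$. It is \emph{relatively uniformly continuous} if
\[
T(t)x\goesru T(s)x\qquad\text{as }t\to s\text{ in }\RR_+
\]
for all $x\in X$ and $s\geq0$. The regulator may depend on both $x$ and $s$.

\section{The extension theorem}\label{sec:extension}

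In this section we prove the extension theorem under the hypotheses of \cite{KK}. We begin with the condition on the lattice, which is \cite[Definition 5.1]{KK}.

\begin{defn}\label{def:D}
We say that $X$ has \emph{property $(D)$} if $S_\alpha x\goesru0$ for all $x\in X$ whenever $(S_\alpha)$ is a net of linear operators on $X$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] We have $S_\alpha y\goesru0$ for all $y$ in some ru-dense subset of $X$.
\item[\textup{(b)}] If a sequence satisfies $x_n\goesru0$, then there is $v\in X_+$ such that, for every $\varepsilon>0$, we have $|S_\alpha x_n|\leq\varepsilon v$ for all sufficiently large $n$ and $\alpha$.
\end{enumerate}
\end{defn}

\begin{thm}[Kandi\'c--Kaplin]\label{thm:extension}
A positive semigroup $(T(t))_{t\geq0}$ on a vector lattice $X$ with property $(D)$ is relatively uniformly continuous if and only if it satisfies both conditions below.
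\begin{enumerate}
\item[\textup{(i)}] We have $T(h)y\goesru y$ as $h\searrow0$ for all $y$ in some ru-dense subset of $X$.
\item[\textup{(ii)}] The set $\{|T(t)x| : 0\leq t\leq s\}$ is order bounded for all $x\in X$ and $s\geq0$.
\end{enumerate}
\end{thm}

\begin{proof}
($\Rightarrow$) In (i) we can take all of $X$. For (ii), fix $x\in X$ and $s\geq0$. By continuity at $r\in[0,s]$, there is $u_r\in X_+$ such that $|T(t)x|\leq|T(r)x|+u_r$ for all $t$ in a neighborhood of $r$. Finitely many of these neighborhoods cover $[0,s]$, and the sum of the corresponding bounds is a bound on $[0,s]$.

($\Leftarrow$) Fix $x\in X$ and $s\geq0$. For $u\in X_+$ let $\widehat u$ be an upper bound of $\{T(t)u: 0\leq t\leq s+1\}$, which exists by (ii). By positivity,
\begin{equation}\label{eq:key}
|z|\leq\varepsilon u\quad\Longrightarrow\quad|T(t)z|\leq\varepsilon\widehat u\qquad(0\leq t\leq s+1).
\end{equation}
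Consider the net $(T(h)-I)_{0<h\leq1}$, directed by $h\searrow0$. It satisfies (a) by (i). It also satisfies (b): if $x_n\goesru0$ with regulator $u$, then \eqref{eq:key} gives $|T(h)x_n-x_n|\leq\varepsilon(\widehat u+u)$ for all $h\in(0,1]$ and all large $n$. By property $(D)$, we have $T(h)x\goesru x$ as $h\searrow0$ with some regulator $w$.

Given $\varepsilon>0$, choose $\delta>0$ such that $|T(h)x-x|\leq\varepsilon w$ for $0\leq h\leq\delta$. If $t\geq0$ and $|t-s|\leq\delta$, then \eqref{eq:key} gives
\begin{equation}\label{eq:twosided}
|T(t)x-T(s)x|=\bigl|T(\min\{s,t\})\bigl(T(|t-s|)x-x\bigr)\bigr|\leq\varepsilon\widehat w .
\end{equation}
Thus $T(t)x\goesru T(s)x$ as $t\to s$, with regulator $\widehat w$.
\end{proof}

\begin{rem}
The covering argument uses neither the semigroup law nor positivity nor linearity. It shows that any map $\RR_+\to X$ which is relatively uniformly continuous at every point is order bounded on compact intervals.
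\end{rem}

\section{The role of property $(D)$}\label{sec:D}

In this section we show that the single appeal to property $(D)$ in the preceding proof cannot be deleted, even for multiplication semigroups on Dedekind complete lattices. We are not aware of an earlier example of this kind. The arrangement in rows is modeled on the K\"othe--Grothendieck example of a non-distinguished Fr\'echet space \cite[\S31.7]{Ko}.

\begin{ex}\label{ex:D}
Let $X$ consist of all functions $f\colon\NN\times\NN\to\RR$ such that
\[
\lim_{i\to\infty}\ \sup_{j\in\NN}|f(i,j)|=0 .
\]
Finitely many rows $f(i,\cdot)$ are allowed to be unbounded. Since $X$ is an ideal in $\RR^{\NN\times\NN}$, it is Dedekind complete. The formula
\[
(T(t)f)(i,j)=e^{-tj}f(i,j)
\]
defines a positive semigroup on $X$. As $|T(t)f|\leq|f|$, it satisfies condition (ii) of Theorem~\ref{thm:extension}.

To verify (i), let $D$ be the set of functions with only finitely many non-zero rows. For $f\in X$ let $f_n\in D$ be the truncation of $f$ to its first $n$ rows, and put $a_n=\sup\{|f(i,j)|: i>n,\ j\in\NN\}$. Then $a_n\to0$, $\sqrt{|f|}\in X$, and $|f-f_n|\leq\sqrt{a_n}\sqrt{|f|}$ for large $n$. Hence $D$ is ru-dense. For $g\in D$ the function $u(i,j)=j\,|g(i,j)|$ belongs to $X$, and $|T(h)g-g|\leq hu$ for all $h\geq0$. This gives (i).

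Now let $f(i,j)=1/i$, and suppose that $T(h)f\goesru f$ as $h\searrow0$ with a regulator $u\in X_+$. Some row $u(i,\cdot)$ is bounded, say by $M$. For every $\varepsilon>0$ there is then $h>0$ such that
\[
\frac1i=\sup_{j\in\NN}\frac{1-e^{-hj}}{i}\leq\varepsilon M ,
\]
which is impossible. So the semigroup satisfies (i) and (ii) but is not relatively uniformly continuous. In particular, $X$ does not have property $(D)$.
\end{ex}

\section{Koopman semigroups on $\C(\RR)$}\label{sec:koopman}

In this section we prove the characterization of Koopman semigroups from \cite{KK}, independently of Theorem~\ref{thm:extension}.

By a \emph{semiflow} we mean a map $\varphi\colon\RR_+\times\RR\to\RR$ such that $\varphi(t,\cdot)$ is continuous, $\varphi(0,x)=x$, and $\varphi(t+s,x)=\varphi(t,\varphi(s,x))$ for all $s,t\geq0$ and $x\in\RR$. No continuity in time is assumed. The \emph{Koopman semigroup} of $\varphi$ acts on $\C(\RR)$ by $T_\varphi(t)f=f\circ\varphi(t,\cdot)$. We write $\LPA(\RR)$ for the set of continuous functions which are affine on each interval of some locally finite partition of $\RR$.

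The next lemma supplies the regulator. It combines the fact that locally bounded subsets of $\C(\RR)$ are order bounded (see \cite[Section 3]{BT}) with the standard device of multiplying a bound by a weight which tends to infinity.

\begin{lemma}\label{lem:regulator}
Let $F\colon\RR_+\times\RR\to\RR$ be continuous and let $s\geq0$. Then $F(t,\cdot)\goesru F(s,\cdot)$ in $\C(\RR)$ as $t\to s$, with a regulator in $\LPA(\RR)$.
\end{lemma}

\begin{proof}
Put $G(t,x)=|F(t,x)-F(s,x)|$. Define $v\in\LPA(\RR)$ by linear interpolation between the values
\[
v(n)=1+\max\bigl\{|x|\,G(t,x): 0\leq t\leq s+1,\ |x-n|\leq1\bigr\}\qquad(n\in\ZZ).
\]
If $x\in[n,n+1]$ and $t\in[0,s+1]$, then both $v(n)$ and $v(n+1)$ are at least $1+|x|\,G(t,x)$, and hence so is $v(x)$.

Let $\varepsilon>0$. For $|x|\geq1/\varepsilon$ and $t\in[0,s+1]$ we get $G(t,x)\leq v(x)/|x|\leq\varepsilon v(x)$. Since $F$ is uniformly continuous on $[0,s+1]\times[-1/\varepsilon,1/\varepsilon]$, there is $\delta\in(0,1]$ such that $G(t,x)\leq\varepsilon\leq\varepsilon v(x)$ whenever $|x|\leq1/\varepsilon$ and $|t-s|\leq\delta$. Therefore $G(t,\cdot)\leq\varepsilon v$ for all $t\geq0$ with $|t-s|\leq\delta$.
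\end{proof}

The equivalence of the first three assertions below is \cite[Proposition 6.2]{KK}, and the implication (ii)$\Rightarrow$(iv) is stated in \cite[Lemma 6.1]{KK}. The direct passage from (iv) to (i) and (iii) is what shortens the proof.

\begin{thm}\label{thm:koopman}
Let $\varphi$ be a semiflow. Then any one of the following assertions implies the others.
\begin{enumerate}
\item[\textup{(i)}] The semigroup $(T_\varphi(t))_{t\geq0}$ is relatively uniformly continuous on $\C(\RR)$.
\item[\textup{(ii)}] There is $u\in\C(\RR)$ with the following property: for every $\varepsilon>0$ there is $\delta(\varepsilon)>0$ such that $|\varphi(h,x)-x|\leq\varepsilon u(x)$ for all $h\in[0,\delta(\varepsilon)]$ and $x\in\RR$.
\item[\textup{(iii)}] Every $f\in\LPA(\RR)$ satisfies $T_\varphi(h)f\goesru f$ as $h\searrow0$, with a regulator in $\LPA(\RR)$.
\item[\textup{(iv)}] The map $\varphi$ is jointly continuous.
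\end{enumerate}
\end{thm}

\begin{proof}
(iv)$\Rightarrow$(i) and (iv)$\Rightarrow$(iii) Apply Lemma~\ref{lem:regulator} to $F=f\circ\varphi$, where $f\in\C(\RR)$.

(i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(ii) Take $f(x)=x$.

(ii)$\Rightarrow$(iv) Put $d=\delta(1)$. Since $u$ is bounded on bounded sets, $\varphi([0,d]\times B)$ is bounded for every bounded $B\subset\RR$. The inclusion
\[
\varphi\bigl([0,(n+1)d]\times B\bigr)\subset\varphi\Bigl([0,d]\times\varphi\bigl([0,nd]\times B\bigr)\Bigr)
\]
and induction on $n$ show that $\varphi$ is bounded on each rectangle $Q=[0,b]\times[-b,b]$. Hence $M=\sup_Q u\circ\varphi$ is finite. For $(s,x),(t,x)\in Q$ with $0\leq t-s\leq\delta(\varepsilon)$ we obtain
\[
|\varphi(t,x)-\varphi(s,x)|=|\varphi(t-s,\varphi(s,x))-\varphi(s,x)|\leq\varepsilon M .
\]
So on $Q$ the map $\varphi$ is continuous in $t$, uniformly with respect to $x$. As it is also continuous in $x$, it is jointly continuous on $Q$. Since $b>0$ was arbitrary, (iv) follows.
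\end{proof}

For $\varphi(t,x)=t+x$ we recover the relative uniform continuity of the translation semigroup on $\C(\RR)$.

\section*{Acknowledgments and further remarks}

Theorem~\ref{thm:extension} and the idea of applying property $(D)$ to the net $T(h)-I$ are due to Kandi\'c and Kaplin \cite{KK}. Implication \eqref{eq:key} is implicit in their paper, and it is the local collective order boundedness studied in \cite[Section 2]{EEG}. The two-sided estimate \eqref{eq:twosided} occurs in the proof of \cite[Lemma 4.2]{KKF}, where it serves to integrate orbits of a semigroup already known to be relatively uniformly continuous. The relation between joint continuity of a semiflow and continuity of its Koopman semigroup is well known for topologies such as the compact-open one; see \cite{FK}.

\end{document}
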